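\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hcentering,hscale=0.71,vscale=0.75]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Aut}{Aut}
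\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{An Elementary Proof of Finiteness for Core Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52B20; Secondary 11H06, 20C10, 90C10}
\keywords{Core point, orbit polytope, QI-group, normalizer, empty simplex}

\begin{abstract}
  Let a finite group $G$ act linearly on $\Z^d$.
  An integer vector is a \emph{core point} if taking the convex hull of
  its orbit adds no new integer vectors.
  Ladisch and Sch\"urmann proved that the core points of a QI-group fall
  into finitely many normalizer equivalence classes.
  Their proof depends on character theory, Dirichlet's unit theorem and
  the John ellipsoid.
  We give a short proof that uses only rounding, the pigeonhole principle
  and row reduction of integer matrices.
  The argument extends to finite matrix groups, as Ladisch and
  Sch\"urmann conjectured the theorem would.
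  It also settles a conjecture of Doolittle, Katth\"an, Nill and Santos
  on symmetric empty simplices.
\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act on $\R^d$ by integer matrices.
A vector $z\in\Z^d$ is a \emph{core point} if every integer vector in the
orbit polytope $\conv(Gz)$ belongs to the orbit $Gz$.
The notion comes from integer optimization \cite{BHJ,HRS13}: in a search
for an integer vector in a $G$-invariant convex set, only core points
need to be tested.
One would therefore like to describe all core points by a finite list.

Herr, Rehn and Sch\"urmann \cite[Corollary~10]{HRS15} showed that
$2$-homogeneous permutation groups have such a list, up to translation by
fixed vectors.
Ladisch and Sch\"urmann \cite{LS} allowed, in addition, multiplication by
elements of the normalizer of $G$ in $\GL(d,\Z)$.
Their main result \cite[Theorem~5.1]{LS} is that a finite list then
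exists for every \emph{QI-group}, that is, for every transitive
permutation group that acts irreducibly over $\Q$ on the vectors with
coordinate sum zero.
Transitive groups of prime degree are examples.

The proof in \cite{LS}, which is the only earlier one known to us, starts
from Dixon's decomposition of the permutation character into Galois
conjugates \cite{Dixon}.
It identifies the centralizer of $G$ with the unit group of an order in
$\Q\times K$, where $K$ is a number field, and applies Dirichlet's unit
theorem to balance the projections of a core point onto the real
irreducible subspaces.
One of these projections is short by \cite[Theorem~9]{HRS15}, which in
turn rests on John's theorem and on a formula for the minimal ellipsoid
around an orbit.

In this paper we prove the theorem without any of these tools.
We bound the determinants $\det(g_1z,\dotsc,g_dz)$ instead of the length
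of $z$.
Up to sign, these determinants are unchanged by the centralizer, so
nothing has to be balanced and no units have to be constructed.
The bound comes from one rounding step (Lemma~\ref{l:round}), and it
implies finiteness by row reduction.

The ingredients have well-known ancestors.
Proving finiteness for a class of lattice polytopes through a volume bound
is the method of Hensley \cite{Hensley} and of Lagarias and Ziegler
\cite{LZ}; for polytopes without interior lattice points, see Nill and
Ziegler \cite{NZ}.
Rounding coefficients is the classical way to bound the covering radius
of a lattice by the lengths of a spanning set.
The observation that rational irreducibility turns one short lattice
vector into a short spanning set is also familiar; Peikert and Rosen
\cite{PR} use it for cyclic lattices of prime dimension.
What we add is to apply these ideas with shortness measured by the
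coefficients with respect to the orbit of a core point.

Section~\ref{sec:defs} contains the definitions, and
Section~\ref{sec:prelim} two standard facts on integer matrices, with
proofs.
The theorem is proved in Section~\ref{sec:qi}.
The last two sections are not needed for this proof.
In Section~\ref{sec:matrix} we extend the theorem to matrix groups, as
conjectured in \cite[Section~5]{LS}, and we reprove the criterion of
\cite{LS} for the normalizer to be finite.
In Section~\ref{sec:app} we prove a conjecture from \cite{DKNS} on empty
simplices.

\section{Core points and their equivalence}
\label{sec:defs}

Throughout, $G$ is a subgroup of $\GL(d,\Z)$ of finite order $n$, and
$\Fix(G)$ is the space of vectors in $\R^d$ fixed by $G$.

\begin{defi}[\cite{HRS13,LS}]
  A vector $z\in\Z^d$ is a \emph{core point} if
  $\conv(Gz)\cap\Z^d=Gz$.
  Vectors $z,w\in\Z^d$ are \emph{normalizer equivalent} if
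  \[ w=Sz+b \quad\text{with}\quad
     S\in\GL(d,\Z),\quad SGS^{-1}=G,\quad b\in\Fix(G)\cap\Z^d . \]
  They are \emph{centralizer equivalent} if $S$ can be chosen to commute
  with every element of $G$.
\end{defi}

Both are equivalence relations, since such matrices $S$ preserve
$\Fix(G)\cap\Z^d$.
Adding $b\in\Fix(G)\cap\Z^d$ to a core point translates its whole orbit
by $b$, and so gives a core point again.

The averaging map
\[ e=\frac1n\sum_{g\in G}g \]
satisfies $eg=ge=e$ for all $g\in G$.
Hence it is a projection onto $\Fix(G)$, and
$\R^d=\Fix(G)\oplus\ker e$.
We call a subspace \emph{rational} if it is spanned by rational vectors.

\begin{defi}
  The group $G$ has \emph{property} (QI) if the only rational
  $G$-invariant subspaces of $\ker e$ are $\{0\}$ and $\ker e$.
  A \emph{QI-group} \cite{Dixon} is a transitive group
  $G\leq\mathrm{S}_d$ of permutation matrices with property (QI).
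\end{defi}

The span of an orbit is invariant, so (QI) implies:
\begin{equation}\label{eq:span}
  \text{if $u\in\ker e$ is rational and non-zero,
        then $Gu$ spans $\ker e$.}
\end{equation}
For a transitive permutation group, $\Fix(G)$ is spanned by
$\one=(1,\dotsc,1)^t$, we have $\ker e=\Fix(G)^\perp$, and $n\geq d$.

\section{Preliminaries on integer matrices}
\label{sec:prelim}

The first lemma is the pigeonhole form of Minkowski's theorem.

\begin{lemm}\label{l:pigeon}
  Let $B$ be an integer $d\times d$ matrix and $N$ a positive integer
  with $\abs{\det B}>N^d$.
  Then there is a non-zero integer vector $u=Ba$, where $a\in\R^d$ and
  $\abs{a_i}<1/N$ for all $i$.
\end{lemm}

\begin{proof}
  The cube $[0,1)^d$ contains $\abs{\Z^d:B\Z^d}=\abs{\det B}$ points $x$
  with $Bx\in\Z^d$.
  Cut it into $N^d$ half-open cubes of side $1/N$.
  Two of the points lie in the same small cube, and we let $a$ be their
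  difference.
\end{proof}

The second is a linear version of \cite[Theorem~2]{LZ}.

\begin{lemm}\label{l:hermite}
  Let $A$ be an integer $d\times m$ matrix of rank $d$ whose
  $d\times d$ minors have absolute value at most $D$.
  Then for some $S\in\GL(d,\Z)$, all entries of $SA$ have absolute value
  at most $dD$.
\end{lemm}

\begin{proof}
  Let $B$ be a non-singular $d\times d$ submatrix of $A$, and
  $\delta=\abs{\det B}$.
  Integer row operations bring $B$ to its Hermite normal form $SB$, an
  upper triangular matrix in which each entry lies between $0$ and the
  diagonal entry of its column.
  The diagonal entries have product $\delta$, so all entries of $SB$ lie
  in $[0,\delta]$.
  By Cramer's rule, the entries of $B^{-1}A$ have absolute value at most
  $D/\delta$.
  Now use $SA=(SB)(B^{-1}A)$.
\end{proof}

\begin{cor}\label{c:orbits}
  Let $D>0$, and let $X\subseteq\Z^d$ be a set such that for each
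  $z\in X$, the orbit $Gz$ spans $\R^d$ and
  \[ \abs{\det(g_1z,\dotsc,g_dz)}\leq D
     \quad\text{for all } g_1,\dotsc,g_d\in G. \]
  Then $X$ is contained in finitely many orbits of the centralizer of $G$
  in $\GL(d,\Z)$.
\end{cor}

\begin{proof}
  Fix an ordering of $G$, and let $A(z)$ be the $d\times n$ matrix with
  columns $gz$, $g\in G$.
  By Lemma~\ref{l:hermite}, the matrices $A(z)$ with $z\in X$ fall into
  finitely many classes under left multiplication by $\GL(d,\Z)$.
  Suppose that $SA(z)=A(w)$, that is, $Sgz=gw$ for all $g\in G$.
  Then $Sz=w$, and for $g,h\in G$ we have
  \[ Sh(gz)=hgw=hS(gz). \]
  Since $Gz$ spans $\R^d$, it follows that $Sh=hS$.
\end{proof}

\section{Finiteness for QI-groups}
\label{sec:qi}

\begin{thm}[{Ladisch and Sch\"urmann \cite[Theorem~5.1]{LS}}]
\label{t:main}
  The core points of a QI-group $G\leq\mathrm{S}_d$ fall into finitely
  many classes under centralizer equivalence, and hence under normalizer
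  equivalence.
  There is a constant $M$, depending only on $G$, such that each of these
  classes contains a core point $w$ with $\norm{w}^2\leq M$.
\end{thm}

By Corollary~\ref{c:orbits}, our task is to bound determinants.
A large determinant produces an integer vector $u$ that is tiny in
comparison with the orbit polytope.
Steps along the vectors $\pm hu$, $h\in G$, then lead from a vertex to an
integer point very close to the barycenter, and this is impossible for a
core point.
The following lemma makes this precise.

\begin{lemm}\label{l:round}
  Let $G$ have property \textup{(QI)} and let $z$ be a core point.
  Suppose that $u=\sum_{g\in G}a_g\,gz$ is an integer vector, where the
  real numbers $a_g$ satisfy
  \[ \sum_{g\in G}a_g=0
     \qquad\text{and}\qquad
     \sum_{g\in G}\abs{a_g}<\frac1n . \]
  Then $u=0$.
\end{lemm}

\begin{proof}
  Assume that $u\neq0$.
  As $\sum a_g=0$, the point $z$ is not fixed by $G$, and $eu=0$.
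  By \eqref{eq:span}, we can write the vector $ez-z\in\ker e$ as
  \[ ez-z=\sum_{h\in G}(m_h+r_h)\,hu,
     \qquad m_h\in\Z,\quad 0\leq r_h<1. \]
  Consider the integer vector $y=z+\sum_h m_h\,hu$.
  Since $hu=\sum_g a_{h^{-1}g}\,gz$, we have
  \[ y=ez-\sum_{h\in G}r_h\,hu=\sum_{g\in G}\lambda_g\,gz,
     \quad\text{where}\quad
     \lambda_g=\frac1n-\sum_{h\in G}r_h\,a_{h^{-1}g}. \]
  The first condition on the $a_g$ gives $\sum_g\lambda_g=1$, and the
  second gives $\lambda_g>0$ for all $g$.
  Thus $y\in\conv(Gz)$.
  The orbit $Gz$ has at least two points and lies on a sphere for a
  $G$-invariant inner product.
  As all weights $\lambda_g$ are positive, $y$ lies strictly inside this
  sphere.
  So $y\notin Gz$, although $z$ is a core point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  The core points in $\Fix(G)$ are equivalent to $0$.
  Adding an integer multiple of $\one$ moves any other core point into
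  the set $X$ of core points $z\notin\Fix(G)$ whose coordinate sum $k$
  satisfies $1\leq k\leq d$.
  We check that Corollary~\ref{c:orbits} applies to $X$ with $D=(dn)^d$.

  Let $z\in X$.
  The span of $Gz$ contains $ez=(k/d)\one\neq0$ and the non-zero rational
  vector $z-ez\in\ker e$.
  By \eqref{eq:span}, it is all of $\R^d$.

  Suppose that $\abs{\det(g_1z,\dotsc,g_dz)}>(dn)^d$.
  Then Lemma~\ref{l:pigeon} gives a non-zero integer vector
  \[ u=\sum_{i=1}^d a_i\,g_iz
     \quad\text{with}\quad
     \sum_{i=1}^d\abs{a_i}<\frac1n . \]
  Its coordinate sum $k\sum_i a_i$ is an integer of absolute value less
  than $d/n\leq1$.
  Hence $\sum_i a_i=0$, which contradicts Lemma~\ref{l:round}.

  So Corollary~\ref{c:orbits} applies, and there are finitely many
  centralizer equivalence classes of core points.
  Choose a core point $w$ in each class, and let $M$ be the largest of
  the numbers $\norm{w}^2$.
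\end{proof}

\begin{remark}
  Counting the matrices in Lemma~\ref{l:hermite} shows that there are at
  most $1+(2dD+1)^{dn}$ classes, where $D=(dn)^d$.
  The proof does not produce a numerical value for $M$.
  The method of \cite{LS} does so once suitable units are known; see
  \cite[Example~5.9]{LS}.
\end{remark}

\begin{example}
  Lemma~\ref{l:round} fails without (QI).
  Let $g$ be the cyclic shift on $\R^4$, and $u=(1,-1,1,-1)^t$.
  For every integer $m$, the vector $z=(1,0,0,0)^t+mu$ is a core point
  for $\langle g\rangle$ \cite[Example~26]{HRS15}.
  Here
  \[ u=\frac{z-gz+g^2z-g^3z}{4m+1} \]
  has arbitrarily small coefficients, but its orbit spans only a line.
\end{example}

\section{Finiteness for matrix groups}
\label{sec:matrix}

In this section $G$ need not permute the coordinates, and $\Fix(G)$ may
have any dimension.
Lemma~\ref{l:round} was proved in this generality, so only the treatment
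of the fixed space has to change.

\begin{thm}\label{t:matrix}
  If a finite group $G\leq\GL(d,\Z)$ has property \textup{(QI)}, then its
  core points fall into finitely many centralizer equivalence classes.
\end{thm}

\begin{proof}
  Let $f_1,\dotsc,f_s$ be a $\Z$-basis of $\Fix(G)\cap\Z^d$.
  Since $ne$ is an integer matrix, the $f_j$ span $\Fix(G)$, and for
  $x\in\Z^d$ the coordinates of $ex$ in this basis lie in $\frac1n\Z$.
  Up to translation by $\Fix(G)\cap\Z^d$, there are thus finitely many
  barycenters $ez$.
  So it suffices to treat the core points $z\notin\Fix(G)$ with a given
  barycenter $ez=v$.

  Let $A'(z)$ be the matrix with columns $f_1,\dotsc,f_s$ and $gz-z$,
  $g\in G$.
  The differences $gz-z$ span a non-zero rational invariant subspace of
  $\ker e$, so $A'(z)$ has rank $d$ by (QI).
  If some $d\times d$ minor exceeds $(2dn)^d$ in absolute value, then
  Lemma~\ref{l:pigeon} gives a non-zero integer vector
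  \[ u=\sum_j c_jf_j+\sum_g a_g(gz-z)
     \quad\text{with}\quad
     \sum_j\abs{c_j}+\sum_g\abs{a_g}<\frac1{2n}. \]
  From $eu=\sum_jc_jf_j$ we get $c_j\in\frac1n\Z$, so all $c_j$ vanish.
  Then $u$ is a combination of the points $gz$ whose coefficients have
  sum $0$ and absolute sum less than $1/n$.
  This contradicts Lemma~\ref{l:round}.

  By Lemma~\ref{l:hermite}, the matrices $A'(z)$ therefore fall into
  finitely many classes under left multiplication by $\GL(d,\Z)$.
  If $SA'(z)=A'(w)$, then $S$ is the identity on $\Fix(G)$, and
  $S(gz-z)=gw-w$ for all $g$.
  Averaging over $g$ gives $S(v-z)=v-w$.
  Hence $Sz=w$, and so $Sgz=gw$ for all $g$.
  For $h\in G$, the maps $Sh$ and $hS$ now agree on the spanning set
  $\Fix(G)\cup Gz$, and thus $S$ centralizes $G$.
\end{proof}

Corollary~\ref{c:orbits} also yields the other finiteness theorem of
\cite{LS}, which is derived there from Hey's theorem on units in division
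algebras.
We apply the classical construction of units by Minkowski's convex body
theorem directly to the lattice.
That theorem says that a compact convex set $K=-K$ in $\R^m$ of volume at
least $2^m$ contains a non-zero integer vector.

\begin{thm}[{\cite[Theorem~4.1]{LS}}]\label{t:normalizer}
  Let $G\leq\GL(d,\Z)$ be finite, and write
  $\R^d=U_1\oplus\dotsb\oplus U_r$ with irreducible invariant subspaces
  $U_i$.
  The normalizer of $G$ in $\GL(d,\Z)$ is finite exactly when the $U_i$
  are rational and pairwise non-isomorphic.
\end{thm}

\begin{proof}
  As $\Aut(G)$ is finite, we may replace the normalizer by the
  centralizer $C$.
  Fix a $G$-invariant inner product.

  Let the $U_i$ be rational and pairwise non-isomorphic.
  Each $S\in C$ preserves $U_i$ and its lattice $U_i\cap\Z^d$, so it has
  determinant $\pm1$ on $U_i$.
  An invariant inner product on $U_i$ is unique up to a scalar, so $S$ is
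  an isometry on each $U_i$.
  Thus $C$ is bounded, and hence finite.

  Conversely, let $C$ be finite.
  Write $\R^d$ as a direct sum of minimal non-zero rational invariant
  subspaces $W_j$.
  We show that these are pairwise non-isomorphic and irreducible.
  They are then the only irreducible subspaces, so they are the $U_i$.

  Suppose that $W_i\cong W_j$ with $i\neq j$.
  Commuting with $G$ is a rational linear condition, so there is a
  non-zero rational $G$-map $W_i\to W_j$.
  Extend it by zero and clear denominators to get an integer matrix $F$
  with $F^2=0$.
  Then $I+F\in C$ has infinite order, a contradiction.

  Next suppose that some $W=W_j$ is a direct sum $U\oplus U'$ of non-zero
  invariant subspaces.
  Choose coordinates on $W$ in which $\Lambda=W\cap\Z^d$ becomes $\Z^m$.
  For $\eps>0$, choose $R_\eps$ such that the invariant convex body
  \[ K_\eps=\{x+x' \mid x\in U,\ x'\in U',\
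             \norm{x}\leq R_\eps,\ \norm{x'}\leq\eps\} \]
  has volume $2^m$.
  It contains a non-zero $z_\eps\in\Lambda$, whose orbit spans $W$ by
  minimality.
  In particular $z_\eps\notin U$, so infinitely many different $z_\eps$
  occur as $\eps\to0$.
  Since $K_\eps$ contains $\conv(\pm g_1z_\eps,\dotsc,\pm g_mz_\eps)$, we
  have $\abs{\det(g_1z_\eps,\dotsc,g_mz_\eps)}\leq m!$ for all $g_i\in G$.
  By Corollary~\ref{c:orbits}, the automorphisms $T$ of $\Lambda$ that
  commute with $G$ form an infinite group.

  Let $\pi$ be the projection onto $W$ along the other summands, and let
  $q$ be a positive integer with $q\pi\Z^d\subseteq\Lambda$.
  Those $T$ that act trivially on $\Lambda/q\Lambda$ form a subgroup of
  finite index.
  For such $T$, the extension $I+(T-I)\pi$ is an integer matrix, and so
  is its inverse $I+(T^{-1}-I)\pi$.
  This gives infinitely many elements of $C$, again a contradiction.
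\end{proof}

\section{Application to empty simplices}
\label{sec:app}

A simplex with vertices in $\Z^d$ is \emph{empty} if it contains no
further integer vectors.
A \emph{unimodular map} is an affine map $x\mapsto Sx+t$ with
$S\in\GL(d,\Z)$ and $t\in\Z^d$.
Doolittle, Katth\"an, Nill and Santos \cite[Conjecture~1.8]{DKNS}
conjectured the finiteness statement below.
They noted that Theorem~\ref{t:main} covers the case of circulant
simplices, and that the general case would follow from its extension to
matrix groups.
Lemma~\ref{l:round} gives an explicit bound as well.

\begin{cor}
  Let $p=d+1$ be prime.
  If a unimodular map permutes the vertices of an empty $d$-simplex
  $\Delta\subseteq\R^d$ in a single cycle, then
  $d!\operatorname{vol}(\Delta)\leq p^{2p}$.
  Up to unimodular maps, there are finitely many such simplices.
\end{cor}

\begin{proof}
  Let $v_0,\dotsc,v_d$ be the vertices, and put $z_i=(v_i,1)\in\Z^p$.
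  The symmetry becomes a matrix $g\in\GL(p,\Z)$ that permutes the basis
  $z_0,\dotsc,z_d$ of $\R^p$ cyclically.
  So $G=\langle g\rangle$ has order $p$, and $z_0$ is a core point for
  $G$.
  The characteristic polynomial $1+x+\dotsb+x^{p-1}$ of $g$ on $\ker e$
  is irreducible over $\Q$, and thus $G$ has property (QI).

  If $d!\operatorname{vol}(\Delta)=\abs{\det(z_0,\dotsc,z_d)}$ exceeds
  $(p^2)^p$, then Lemma~\ref{l:pigeon} gives a non-zero integer vector
  $\sum_ia_iz_i$ with $\sum_i\abs{a_i}<1/p$.
  Its last coordinate $\sum_ia_i$ is an integer and so must vanish,
  contrary to Lemma~\ref{l:round}.
  Finiteness follows from Lemma~\ref{l:hermite}, applied to the matrix
  with columns $v_1-v_0,\dotsc,v_d-v_0$.
\end{proof}

\end{document}
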